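\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of $L^p$ convergence for path integrals]{A short proof of the $L^p$ convergence of time slicing approximations for Feynman path integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Nicola's theorem on Feynman path integrals with smooth potentials of at most quadratic growth: the time slicing approximations converge in $L^p$, $1<p<\infty$, with the sharp loss of derivatives, on long time intervals and uniformly in the Planck constant. All operators are measured in one norm, the Schur norm of their wave packet matrix, and the only oscillatory integral needed is the Fourier transform of the free kernel. No stationary phase, Fourier integral operator calculus or Hardy space theory is used.
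\end{abstract}

\maketitle

\section{Introduction}

In Feynman's picture of quantum dynamics \cite{feynman}, the propagator is a limit of finite dimensional integrals. One cuts the time interval into short slices, joins the intermediate positions by classical paths, and integrates $e^{iS/\hbar}$ over those positions, $S$ being the action. Fujiwara \cite{fujiwara1,fujiwara2} proved that this scheme converges in the operator norm of $L^2$, and Nicola \cite{nicola} found the sharp analogue in $L^p$. The purpose of this note is to give a simpler proof of Nicola's theorem.

The equation under study is
\begin{equation}\label{eq}
i\hbar\,\partial_t u=H(t)u,\qquad H(t)=-\tfrac12\hbar^2\Delta+V(t,x),\qquad 0<\hbar\le1,
\end{equation}
and $U(t,s)$ denotes its propagator. The hypothesis on the potential is Fujiwara's.

\medskip
\noindent{\bf Assumption (A).} {\it The potential $V:\R\times\rd\to\R$ and all its $x$-derivatives are continuous, and $|\partial_x^\alpha V|\le C_\alpha$ on $\R\times\rd$ whenever $|\alpha|\ge2$.}
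\medskip

Let $\Lambda$ be the supremum of the operator norm of the Hessian $\partial_x^2V$, and fix $\delta\in(0,1]$ with $\Lambda\delta^2\le1/2$. For $0<t-s<\delta$, exactly one solution of $\ddot q(r)=-\nabla V(r,q(r))$ has $q(s)=y$ and $q(t)=x$ (Lemma \ref{action}). With its action
\[
S(t,s,x,y)=\int_s^t\Big(\tfrac12|\dot q(r)|^2-V(r,q(r))\Big)\,dr
\]
and an amplitude $a(x,y)$ we form the operator
\[
\Op_{t,s}(a)f(x)=\big(2\pi i\hbar(t-s)\big)^{-d/2}\int_{\rd}e^{iS(t,s,x,y)/\hbar}a(x,y)f(y)\,dy .
\]
The parametrices are $E^{(N)}(t,s)=\Op_{t,s}(e_N)$. Here $e_0=1$, which is Feynman's choice, and $e_N$, $N\ge1$, is the WKB amplitude defined in Section \ref{short}. A subdivision $\Omega:s=t_0<\dots<t_L=t$ with mesh $\omega(\Omega)=\max_j(t_j-t_{j-1})<\delta$ gives the time slicing approximation
\[
E^{(N)}(\Omega,t,s)=E^{(N)}(t_L,t_{L-1})\cdots E^{(N)}(t_1,t_0).
\]
As in \cite{fujiwara2,nicola}, a small mesh is part of this definition. The particular value of $\delta$ is unimportant; see Section \ref{step}.

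For $p\neq2$ even the free propagator is unbounded on $L^p$ and loses $2d|1/2-1/p|$ derivatives \cite{miyachi}. The result is therefore stated in the norms
\[
\|f\|_{\tilde L^p_k}=\|(1-\hbar\Delta)^{k/2}f\|_{L^p},\qquad k\in\R.
\]

\begin{theorem}[Nicola \cite{nicola}]\label{main}
Let $V$ satisfy Assumption {\rm(A)}. Let $1<p<\infty$, $k=2d|1/2-1/p|$, $T>0$ and $N\in\{0,1,2,\dots\}$. There is a constant $C$ such that the following estimates hold for all $f\in\cS(\rd)$ and $0<\hbar\le1$.
\begin{itemize}
\item[a)] If $|t-s|\le T$, then
\begin{align*}
\|U(t,s)f\|_{L^p}&\le C\|f\|_{\tilde L^p_k}&&(1<p\le2),\\
\|U(t,s)f\|_{\tilde L^p_{-k}}&\le C\|f\|_{L^p}&&(2\le p<\infty).
\end{align*}
\item[b)] If $0<t-s\le T$ and $\Omega$ is any subdivision of $[s,t]$ as above, then $R=E^{(N)}(\Omega,t,s)-U(t,s)$ satisfies
\begin{align*}
\|Rf\|_{L^p}&\le C\hbar^N\omega(\Omega)^{N+1}(t-s)\|f\|_{\tilde L^p_k}&&(1<p\le2),\\
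\|Rf\|_{\tilde L^p_{-k}}&\le C\hbar^N\omega(\Omega)^{N+1}(t-s)\|f\|_{L^p}&&(2\le p<\infty).
\end{align*}
\end{itemize}
\end{theorem}

The only proof we know in the literature is the original one, which is surveyed in \cite{trapasso}; see also the monograph \cite{NT}. It starts from Fujiwara's theorem that the exact propagator is an oscillatory integral operator for short times. The stationary phase theorem of \cite{AF} converts such operators into Fourier integral operators. Their wave packet matrices concentrate near the graph of the Hamiltonian flow, so they belong to the classes $FIO(\chi)$ of \cite{tataru,CGNR}, indexed by canonical transformations. A composition theorem for these classes and a combinatorial lemma of Fujiwara control the long products. Finally, the $L^p$ estimates come from the Kobayashi--Sugimoto embeddings for modulation spaces \cite{KS}, whose proof goes through the local Hardy space.

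We keep Nicola's idea of working with wave packets at the Planck scale, but we do not record where an operator sends a wave packet. We only record the Schur norm of its wave packet matrix. This norm is submultiplicative, and the theorem reduces to three observations.
\begin{enumerate}
\item The Schur norm controls the endpoint $L^p$ estimates. This follows from a weak type $(1,1)$ bound and Marcinkiewicz interpolation.
\item The kernel of $\Op_{t,s}(a)$ is the free kernel times a factor that is regular as $t\downarrow s$. Its Schur norm is then bounded, uniformly in $t-s$, by one Fourier computation.
\item In any submultiplicative norm, Duhamel's formula passes bounds from the parametrices to $U(t,s)$, and the interaction picture turns $E^{(N)}(\Omega,t,s)$ into a product of small perturbations of the identity.
\end{enumerate}
None of the results listed in the description of the original proof is assumed. The tools we quote are calculus, Plancherel's theorem, and the interpolation theorems of Riesz--Thorin and Marcinkiewicz.

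The individual devices have precedents. The Schur condition characterizes the operators bounded on all the modulation spaces $M^p$ \cite[Corollary 3.7]{CN}. The inequalities behind (1) are those of \cite{KS}, and our argument for them is the textbook proof of the Hardy--Littlewood--Paley inequality \cite[Theorem 1.4.1]{BL} with a parameter; for the link between such embeddings and Fourier inequalities see also \cite{GWYZ}. The Taylor expansion of the phase used in (2) is borrowed from \cite{CNR}. The use of Duhamel's formula in (3) is Fujiwara's. Boundedness of $U(t,s)$ itself on $M^p$ was obtained by a different method in \cite{KKI}.

Section \ref{short} contains Fujiwara's estimates for the action and the amplitudes. They are quoted in \cite{nicola}, and we prove them for completeness. The new proof occupies Sections \ref{phase}--\ref{proof}, which treat (1), (2) and (3) in turn. Section \ref{remarks} contains two remarks.

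\section{Short time analysis of the parametrices}\label{short}

We write $\tau=t-s$, $\la x\ra=(1+|x|^2)^{1/2}$, $\la f,\varphi\ra=\int f\bar\varphi$, $\hat f(\zeta)=\int e^{-ix\cdot\zeta}f(x)\,dx$, and $\|a\|_{C^m}=\max_{|\alpha|\le m}\|\partial^\alpha a\|_{L^\infty}$.

For $f\in\cS(\rd)$, equation \eqref{eq} has a unique solution $u(t)=U(t,s)f$ in $C^1(\R;\cS)$ with $u(s)=f$. This standard fact requires only the energy method.\footnote{On a bounded time interval, replace $V$ by $\chi(\epsilon x)V$, with $\chi\in C_c^\infty$ real and equal to $1$ near $0$. The Dyson series gives a solution $u_\epsilon$ with values in $\cS$. The commutator of the Hamiltonian with $x^\alpha\partial^\beta$ is a combination of such monomials of no greater total degree, with coefficients bounded uniformly in $\epsilon$. So Gronwall's lemma bounds $u_\epsilon$ in $\cS$. The $L^2$ energy estimate for $u_\epsilon-u_{\epsilon'}$ then gives convergence in $L^2$, hence in $\cS$. Uniqueness follows from the conservation of the $L^2$ norm.} The operators $U(t,s)$ are unitary on $L^2$, with $U(t,r)U(r,s)=U(t,s)$. We use no other information about them.

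\begin{lemma}\label{action}
For $0<\tau<\delta$ the classical path $q$ from $(s,y)$ to $(t,x)$ exists and is unique. Its derivatives of each positive order in $(x,y)$ are uniformly bounded. Moreover
\begin{equation}\label{split}
S=\frac{|x-y|^2}{2\tau}+\tau\Phi,\qquad |\partial_{x,y}^\alpha\Phi|\le C'_\alpha\ \ (|\alpha|\ge2),\qquad \|\partial_x\partial_y\Phi\|\le\Lambda,
\end{equation}
and $\Phi$, $\nabla_{x,y}\Phi$ are bounded at $x=y=0$ when $s,t$ stay in a bounded set.
\end{lemma}

\begin{proof}
The boundary value problem is equivalent to
\begin{equation}\label{fix}
q(r)=y+\frac{r-s}{\tau}(x-y)+\int_s^t\Gamma(r,r')\nabla V(r',q(r'))\,dr',
\end{equation}
where $\Gamma(r,r')=(\min(r,r')-s)(t-\max(r,r'))/\tau$ lies in $[0,\tau]$. The right side is a contraction of $C([s,t];\rd)$ with ratio at most $\Lambda\tau^2\le1/2$. So there is a unique solution, and it is smooth in $(x,y)$. Apply $\partial_{x,y}^\alpha$, $|\alpha|\ge1$, to \eqref{fix}. The term $\int\Gamma\,\partial_x^2V\,\partial^\alpha q$ is absorbed by the left side, and the other terms are bounded by induction on $|\alpha|$. In particular $\|\partial_xq\|\le2$.

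The first variation formula gives $\nabla_xS=\dot q(t)$ and $\nabla_yS=-\dot q(s)$. Integrating $(r-s)\ddot q$ and $(t-r)\ddot q$ by parts, we can rewrite these identities as
\begin{align*}
\nabla_x\Phi&=-\tau^{-2}\int_s^t(r-s)\nabla V(r,q(r))\,dr,\\
\nabla_y\Phi&=-\tau^{-2}\int_s^t(t-r)\nabla V(r,q(r))\,dr.
\end{align*}
The bounds in \eqref{split} follow by the chain rule. If $x=y=0$ and $s,t$ are bounded, \eqref{fix} shows that $q$, $\ddot q$ and $\dot q/\tau$ are bounded, which gives the last assertion.
\end{proof}

By the implicit function theorem applied to the classical flow, $q$, $S$ and their $(x,y)$-derivatives are continuous in $(t,s)$ and $C^1$ in $t$. As usual, $S$ solves the Hamilton--Jacobi equation $\partial_tS+\frac12|\nabla_xS|^2+V=0$. Differentiating the kernel and using this equation, we find
\begin{equation}\label{wkb}
\big(\partial_t+i\hbar^{-1}H(t)\big)\Op_{t,s}(a)=\Op_{t,s}\big(\cT a-\tfrac{i\hbar}{2}\Delta_xa\big),
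\end{equation}
where
\[
\cT=\partial_t+\nabla_xS\cdot\nabla_x+b,\qquad b=\tfrac12\big(\Delta_xS-d/\tau\big)=\tfrac\tau2\Delta_x\Phi .
\]
Put $a_0=0$. For $n\ge1$ let $a_n(t,s,x,y)$ solve the transport equation $\cT a_n=\frac12\Delta_xa_{n-1}$, with $a_1=1$ and $a_2=a_3=\dots=0$ at $t=s$. The amplitudes of the parametrices are $e_0=1$ and
\[
e_N=\sum_{n=1}^N(i\hbar)^{n-1}a_n,\qquad N\ge1.
\]
By \eqref{wkb},
\begin{equation}\label{param}
\big(\partial_t+i\hbar^{-1}H(t)\big)E^{(N)}(t,s)=G^{(N)}(t,s):=\Op_{t,s}(\rho_N),
\end{equation}
with $\rho_0=b$ and $\rho_N=-\frac12(i\hbar)^N\Delta_xa_N$ for $N\ge1$.

\begin{lemma}\label{ampl}
For all $m,N\ge0$, uniformly in $0<\tau<\delta$ and $0<\hbar\le1$,
\[
\|e_N-1\|_{C^m}\le C\tau^2,\qquad \|\rho_N\|_{C^m}\le C\hbar^N\tau^{N+1}.
\]
\end{lemma}

\begin{proof}
Write $c=O(\tau^n)$ if $\|c(t,s,\cdot,\cdot)\|_{C^m}\le C_m\tau^n$ for every $m$, and set
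\[
Jc(t,s,x,y)=\int_s^tc(r,s,q(r),y)\,dr .
\]
Since $\dot q(r)=\nabla_xS(r,s,q(r),y)$, the transport equations are linear ordinary differential equations along $q$. Their solutions are
\[
a_1=e^{-Jb},\qquad a_n=\tfrac12a_1J\big(a_1^{-1}\Delta_xa_{n-1}\big)\quad(n\ge2).
\]
By Lemma \ref{action}, $b=O(\tau)$, and $c=O(\tau^n)$ implies $Jc=O(\tau^{n+1})$. Hence $a_1^{\pm1}=1+O(\tau^2)$ and, inductively, $a_n=O(\tau^{n+1})$ for $n\ge2$. In particular $\Delta_xa_N=O(\tau^{N+1})$ for all $N\ge1$.
\end{proof}

\section{Phase space estimates}\label{phase}

\subsection{The Schur norm}
Let $g$ be the positive multiple of $e^{-|x|^2/2}$ with $\|g\|_{L^2}=(2\pi)^{-d/2}$. For $z=(x,\xi)\in\rdd$ set
\[
g_z(u)=e^{i\xi\cdot(u-x)}g(u-x),\qquad Wf(z)=\la f,g_z\ra .
\]
By Plancherel's theorem, $W:L^2(\rd)\to L^2(\rdd)$ is an isometry. For $f\in\cS$ the function $Wf$ decreases rapidly, so $f=\int Wf(z)g_z\,dz$ with convergence in $\cS$. For a continuous operator $A:\cS\to\cS'$ define $K_A(w,z)=\la Ag_z,g_w\ra$ and
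\[
\|A\|_*=\max\Big\{\sup_z\int|K_A(w,z)|\,dw,\ \sup_w\int|K_A(w,z)|\,dz\Big\}.
\]

\begin{lemma}\label{schur}
Let $\|A\|_*$ and $\|B\|_*$ be finite.
\begin{itemize}
\item[(i)] For $f,\varphi\in\cS$, $1<p<\infty$ and $1/p+1/p'=1$,
\[
|\la Af,\varphi\ra|\le\|A\|_*\|Wf\|_{L^p}\|W\varphi\|_{L^{p'}}.
\]
In particular $A$ extends to $L^2$, with operator norm at most $\|A\|_*$.
\item[(ii)] $\|A^*\|_*=\|A\|_*$ and $\|AB\|_*\le\|A\|_*\|B\|_*$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\la Af,\varphi\ra=\iint K_A(w,z)Wf(z)\overline{W\varphi(w)}\,dz\,dw$, so (i) is H\"older's inequality for the measure $|K_A|\,dz\,dw$. For (ii), note that $K_{A^*}(w,z)=\overline{K_A(z,w)}$ and that, $W$ being an isometry,
\[
K_{AB}(w,z)=\la Bg_z,A^*g_w\ra=\int K_A(w,\zeta)K_B(\zeta,z)\,d\zeta .\qedhere
\]
\end{proof}

By Tonelli's theorem, the triangle inequality for $\|\cdot\|_*$ extends to weakly convergent series and weak integrals of operators.

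\subsection{The endpoint inequality}

\begin{proposition}\label{paley}
Let $1<p\le2$ and $k=2d/p-d$. For $\varphi\in\cS$,
\[
\|W\varphi\|_{L^{p'}}\le C\|\varphi\|_{L^{p'}},\qquad \|W(1-\Delta)^{-k/2}\varphi\|_{L^p}\le C\|\varphi\|_{L^p}.
\]
\end{proposition}

\begin{proof}
Since $W$ is bounded on $L^2$ and on $L^\infty$, the first inequality follows from the Riesz--Thorin theorem. For the second, put
\[
P\varphi(x,\xi)=\la\xi\ra^k\,W\big((1-\Delta)^{-k/2}\varphi\big)(x,\xi)=\int\varphi(x+u)e^{-i\xi\cdot u}\,\overline{\gamma_\xi(u)}\,du,
\]
where $\hat\gamma_\xi(\zeta)=\la\xi\ra^k\la\xi+\zeta\ra^{-k}\hat g(\zeta)$. Because $\la\xi\ra\le2\la\xi+\zeta\ra\la\zeta\ra$, the functions $\gamma_\xi$, $\xi\in\rd$, form a bounded set in $\cS$. Consequently
\[
|P\varphi(x,\xi)|\le\varphi^\sharp(x):=C\big(|\varphi|*\la\cdot\ra^{-d-1}\big)(x)
\]
and, by Plancherel's theorem in $x$,
\[
\|P\varphi\|_{L^2}^2=(2\pi)^{-d}\iint|\hat\varphi(\zeta)|^2|\hat\gamma_\xi(\zeta-\xi)|^2\,d\zeta\,d\xi\le C\|\varphi\|^2_{L^2}.
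\]
Let $d\mu=\la\xi\ra^{-2d}dx\,d\xi$. The last estimate says that $\varphi\mapsto\la\xi\ra^dP\varphi$ is bounded from $L^2$ to $L^2(\mu)$. This map is also of weak type $(1,1)$: for $\lambda>0$,
\begin{align*}
\mu\big\{\la\xi\ra^d|P\varphi|>\lambda\big\}&\le\int\!\!\int_{\la\xi\ra^d\varphi^\sharp(x)>\lambda}\la\xi\ra^{-2d}\,d\xi\,dx\\
&\le\frac C\lambda\int\varphi^\sharp(x)\,dx\le\frac{C'}\lambda\|\varphi\|_{L^1}.
\end{align*}
By the Marcinkiewicz theorem \cite[Theorem 1.3.1]{BL} it is bounded from $L^p$ to $L^p(\mu)$. Since $(d+k)p=2d$, the powers of $\la\xi\ra$ cancel, and the norm of $\la\xi\ra^dP\varphi$ in $L^p(\mu)$ is exactly $\|W(1-\Delta)^{-k/2}\varphi\|_{L^p}$.
\end{proof}

\subsection{Semiclassical rescaling}
The dilation $D_\hbar f(x)=\hbar^{d/4}f(\hbar^{1/2}x)$ is unitary on $L^2$. We set
\[
\|A\|_\hbar=\|D_\hbar AD_\hbar^{-1}\|_* .
\]
This norm too is submultiplicative, is invariant under adjoints and dominates the operator norm on $L^2$.

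\begin{corollary}\label{transfer}
Let $k=2d|1/2-1/p|$. For $f\in\cS$, with $C=C(d,p)$,
\begin{align*}
\|Af\|_{L^p}&\le C\|A\|_\hbar\|f\|_{\tilde L^p_k}&&(1<p\le2),\\
\|Af\|_{\tilde L^p_{-k}}&\le C\|A\|_\hbar\|f\|_{L^p}&&(2\le p<\infty).
\end{align*}
\end{corollary}

\begin{proof}
The dilation $D_\hbar$ multiplies the $L^p$ norm by a constant, and $(1-\Delta)D_\hbar=D_\hbar(1-\hbar\Delta)$. So we may take $\hbar=1$. For $p\le2$, Lemma \ref{schur}(i) and Proposition \ref{paley} give
\[
|\la Af,\varphi\ra|\le C\|A\|_*\|(1-\Delta)^{k/2}f\|_{L^p}\|\varphi\|_{L^{p'}},
\]
which is the first estimate. The second is the dual of the first for $A^*$ and the exponent $p'$, which has the same value of $k$.
\end{proof}

\section{Wave packet analysis of the parametrices}\label{osc}

For $\tau\ne0$ let $\kappa_\tau(x)=(2\pi i\tau)^{-d/2}e^{i|x|^2/(2\tau)}$ be the free kernel. Its Fourier transform is $e^{-i\tau|\zeta|^2/2}$. Hence, for $F\in\cS(\rdd)$ and $x\in\rd$,
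\begin{equation}\label{fresnel}
\iint\kappa_\tau(x+u-v)F(u,v)\,du\,dv=(2\pi)^{-d}\int e^{ix\cdot\zeta-i\tau|\zeta|^2/2}\hat F(-\zeta,\zeta)\,d\zeta .
\end{equation}
The right side has no singularity at $\tau=0$, and this is what replaces stationary phase.

\begin{proposition}\label{key}
Let $0<|\tau|\le1$, and let $\psi\in C^\infty(\rdd)$ be real, with
\[
|\partial^\alpha\psi|\le M_\alpha\quad(|\alpha|\ge2),\qquad|\tau|\,\|\partial_x\partial_y\psi\|\le\tfrac12 .
\]
Let $a$ be bounded with all its derivatives. Then the operator $A$ with kernel $\kappa_\tau(x-y)e^{i\psi(x,y)}a(x,y)$ satisfies $\|A\|_*\le C\|a\|_{C^m}$, where $m$ depends only on $d$, and $C$ only on $d$ and the $M_\alpha$.
\end{proposition}

\begin{proof}
Let $w=(x,\xi)$ and $z=(y,\eta)$. Write
\[
\psi(x+u,y+v)=\psi+u\cdot\nabla_x\psi+v\cdot\nabla_y\psi+\sigma(u,v),
\]
with $\psi$ and its gradients on the right evaluated at $(x,y)$. Each derivative of $\sigma$ of positive order is bounded by $C\la(u,v)\ra$, uniformly in $(x,y)$. Therefore each Schwartz seminorm of
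\[
F(u,v)=e^{i\sigma(u,v)}a(x+u,y+v)g(u)g(v)
\]
is at most $C\|a\|_{C^m}$ for some $m$, again uniformly in $(x,y)$. With $\xi'=\xi-\nabla_x\psi$ and $\eta'=\eta+\nabla_y\psi$ we have
\[
K_A(w,z)=e^{i\psi}\iint\kappa_\tau(x-y+u-v)\,e^{i(\eta'\cdot v-\xi'\cdot u)}F(u,v)\,du\,dv .
\]
Apply \eqref{fresnel} and substitute $\zeta=\eta'+\theta$. This gives
\[
|K_A(w,z)|=(2\pi)^{-d}\Big|\int e^{iX\cdot\theta}\,e^{-i\tau|\theta|^2/2}\hat F(\Xi-\theta,\theta)\,d\theta\Big|,
\]
where
\[
X=x-y-\tau\eta-\tau\nabla_y\psi(x,y),\qquad\Xi=\xi'-\eta' .
\]
Regarded as a function of $(X,\Xi)$, the integral is obtained from $F$ by a Fourier transform, an invertible linear change of variables, multiplication by $e^{-i\tau|\theta|^2/2}$, and a partial Fourier transform. These operations are continuous on $\cS(\rdd)$, uniformly for $|\tau|\le1$. Hence, for some $m=m(d)$,
\[
|K_A(w,z)|\le C\|a\|_{C^m}\la X\ra^{-d-1}\la\Xi\ra^{-d-1}.
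\]

Fix $z$ and integrate first in $\xi$. The quantity $X$ does not depend on $\xi$, and $\Xi$ is a translate of $\xi$. Then integrate in $x$. The map $x\mapsto X$ is the identity plus a $\frac12$-Lipschitz map, so it is injective with Jacobian at least $2^{-d}$. We obtain $\int|K_A(w,z)|\,dw\le C\|a\|_{C^m}$.

The other Schur integral is the same integral for $A^*$. This operator has the same form as $A$, with $-\tau$, $-\psi(y,x)$ and $\overline{a(y,x)}$ in place of $\tau$, $\psi$ and $a$.
\end{proof}

\begin{corollary}\label{bounds}
Uniformly in $0<t-s<\delta$ and $0<\hbar\le1$,
\[
\|E^{(N)}(t,s)\|_\hbar\le C,\qquad\|G^{(N)}(t,s)\|_\hbar\le C\hbar^N(t-s)^{N+1}.
\]
\end{corollary}

\begin{proof}
By \eqref{split}, the kernel of $D_\hbar\Op_{t,s}(a)D_\hbar^{-1}$ is
\[
\kappa_\tau(x-y)e^{i\psi(x,y)}a(\hbar^{1/2}x,\hbar^{1/2}y),\qquad\psi(x,y)=\tau\hbar^{-1}\Phi(t,s,\hbar^{1/2}x,\hbar^{1/2}y).
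\]
Since $\hbar\le1$, we have $|\partial^\alpha\psi|\le C'_\alpha$ for $|\alpha|\ge2$, and $\tau\|\partial_x\partial_y\psi\|\le\Lambda\tau^2\le1/2$. Proposition \ref{key} gives $\|\Op_{t,s}(a)\|_\hbar\le C\|a\|_{C^m}$. Now use Lemma \ref{ampl}.
\end{proof}

In particular these operators are bounded on $L^2$, and their products are understood in that sense.

\section{Proof of Theorem \ref{main}}\label{proof}

By Corollary \ref{transfer}, it is enough to prove that for $|t-s|\le T$
\begin{equation}\label{goal1}
\|U(t,s)\|_\hbar\le C
\end{equation}
and, when $s<t$,
\begin{equation}\label{goal2}
\|E^{(N)}(\Omega,t,s)-U(t,s)\|_\hbar\le C\hbar^N\omega(\Omega)^{N+1}(t-s).
\end{equation}
Integrals of operators below are weak integrals. Their integrands are products of bounded, weakly continuous families, hence weakly measurable.

\medskip\noindent{\it Step 1: Duhamel's formula.} We claim that for $0<t-s<\delta$
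\begin{equation}\label{duhamel}
E^{(N)}(t,s)-U(t,s)=\int_s^tU(t,r)G^{(N)}(r,s)\,dr .
\end{equation}
Let $f,\varphi\in\cS$ and $v(r)=U(r,t)\varphi$. Locally in $r>s$, the kernel of $E^{(N)}(r,s)$, its $x$-derivatives and (by the Hamilton--Jacobi and transport equations) its $r$-derivative grow polynomially in $(x,y)$. We may therefore differentiate under the integral sign, and \eqref{param} gives
\[
\frac d{dr}\la E^{(N)}(r,s)f,v(r)\ra=\la G^{(N)}(r,s)f,v(r)\ra .
\]
The pairing on the left is $\iint\kappa_{\hbar(r-s)}(x-y)F_r(x,y)\,dx\,dy$, where
\[
F_r=e^{i(r-s)\Phi/\hbar}\,e_N\,f(y)\,\overline{v(r,x)}
\]
and $\Phi$, $e_N$ are taken at $(r,s,x,y)$. By Lemmas \ref{action} and \ref{ampl}, $F_r\to f(y)\overline{v(s,x)}$ in $\cS(\rdd)$ as $r\downarrow s$. So by \eqref{fresnel} the pairing tends to $\la f,v(s)\ra=\la U(t,s)f,\varphi\ra$. Integration over $(s,t)$ proves \eqref{duhamel}.

\medskip\noindent{\it Step 2: the propagator.} Let $0<\tau=t-s<\delta$, $E=E^{(0)}$ and $G=G^{(0)}$. Iterating \eqref{duhamel} gives
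\begin{multline*}
U(t,s)=E(t,s)\\
+\sum_{n\ge1}(-1)^n\int_{s<r_1<\dots<r_n<t}E(t,r_n)G(r_n,r_{n-1})\cdots G(r_1,s)\,dr_1\cdots dr_n .
\end{multline*}
Indeed, the remainder at stage $n$ is the $n$th term with the unitary operator $U(t,r_n)$ in place of $E(t,r_n)$. Its operator norm on $L^2$ is at most $(C\tau)^n/n!$, which tends to $0$. By Corollary \ref{bounds} the $n$th term has $\|\cdot\|_\hbar$-norm at most $C(C\tau)^n/n!$, so $\|U(t,s)\|_\hbar\le Ce^{C}$.

The same bound holds for the adjoint $U(s,t)$. Every $U(t,s)$ with $|t-s|\le T$ is a product of at most $T/\delta+2$ operators of these two kinds, and \eqref{goal1} follows.

\medskip\noindent{\it Step 3: the time slicing approximation.} Put
\[
Y_j=U(s,t_j)\big(E^{(N)}(t_j,t_{j-1})-U(t_j,t_{j-1})\big)U(t_{j-1},s).
\]
By \eqref{duhamel}, \eqref{goal1} and Corollary \ref{bounds}, $\|Y_j\|_\hbar\le C\hbar^N(t_j-t_{j-1})^{N+2}$. Thus
\[
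\varepsilon:=\sum_{j=1}^L\|Y_j\|_\hbar\le C\hbar^N\omega(\Omega)^{N+1}(t-s)\le CT .
\]
Since $E^{(N)}(t_j,t_{j-1})=U(t_j,s)(\Id+Y_j)U(s,t_{j-1})$, adjacent propagators cancel in the product over $j$, leaving
\[
E^{(N)}(\Omega,t,s)=U(t,s)(\Id+Y_L)\cdots(\Id+Y_1).
\]
Therefore
\[
\|E^{(N)}(\Omega,t,s)-U(t,s)\|_\hbar\le C\Big(\prod_{j=1}^L(1+\|Y_j\|_\hbar)-1\Big)\le C\varepsilon e^{\varepsilon}.
\]
This is \eqref{goal2}, and the theorem is proved.\qed

\section{Concluding remarks}\label{remarks}

\subsection{The size of the time step}\label{step}
The theorem holds for every $\delta>0$ with $\Lambda\delta^2<\pi^2$, with constants depending on $\delta$. The condition $\delta\le1$ only normalized constants, and $\Lambda\delta^2\le1/2$ was used in two places.

The first is the contraction \eqref{fix}. Choose $\nu\in(0,\pi)$ with $\Lambda\delta^2<\nu^2$, and let $\beta(r)=\cos\big(\nu(r-\frac{s+t}2)/\tau\big)$. Then $\beta\ge\cos(\nu/2)>0$ on $[s,t]$, and $\int\Gamma(r,r')\beta(r')\,dr'\le(\tau/\nu)^2\beta(r)$. So \eqref{fix} is a contraction for the norm $\sup|q|/\beta$, with ratio at most $\Lambda\delta^2/\nu^2$. Lemma \ref{action} follows as before, with another constant in the last bound of \eqref{split}.

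The second is the change of variables in Proposition \ref{key}, for which a bound $|X(x)-X(\tilde x)|\ge c|x-\tilde x|$ suffices. This condition is unaffected by $D_\hbar$, and for $\hbar=1$ we have $X=\tau\dot q(s)-\tau\eta$. By Gronwall's lemma, two classical paths starting at $y$ satisfy $|q(t)-\tilde q(t)|\le C\tau|\dot q(s)-\dot{\tilde q}(s)|$, which is the required bound. For the adjoint one reverses time.

One cannot in general go beyond $\Lambda\delta^2=\pi^2$: for $V=\Lambda|x|^2/2$ the action is undefined at $t-s=\pi/\sqrt\Lambda$.

\subsection{What the Schur norm forgets}
The proof in \cite{nicola} also shows that the wave packet matrices of $U(t,s)$ and of the error decay rapidly away from the graph of the Hamiltonian flow. Estimates \eqref{goal1} and \eqref{goal2} do not contain this information, and Theorem \ref{main} does not need it. We refer to \cite{nicola} for the sharpness of the theorem and for the extension to magnetic fields, which we have not treated.

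\end{document}
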